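# Finitely presented $\Lambda$-free groups are virtually $\mathbb Z^n$-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group is $\Lambda$-free if it acts freely and without inversions on a $\Lambda$-tree, where $\Lambda$ is an ordered abelian group. Kharlampovich, Myasnikov and Serbin conjectured that every finitely presented $\Lambda$-free group is $\mathbb Z^m$-free for some $m$. We prove this conjecture up to finite index. More generally, every finitely generated group acting freely on an $\mathbb R^n$-tree has a subgroup of finite index acting freely on a $\mathbb Z^m$-tree. The new action can be chosen to respect all rational linear relations among finitely many given translation lengths.

## 1. Introduction

Length functions on groups go back to Lyndon [L]. Through the work of Chiswell and of Morgan and Shalen [MS] they became another language for isometric actions on $\Lambda$-trees; see [Ch]. Alperin and Bass [AB] asked what such an action says about the group. Describing the $\Lambda$-free groups is the central case of their question.

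The Archimedean case is settled by Rips' theorem [BF, GLP]: finitely generated $\mathbb R$-free groups are free products of free abelian groups and surface groups.

Among non-Archimedean groups, the lexicographic groups $\mathbb Z^m$ are the best understood. Bass [B] gave a criterion for a graph of groups to act freely on a tree with one more discrete level. Further descriptions of $\mathbb Z^m$-free groups appear in [KMRS, KMS3], and limit groups belong to this class [KM]. Guirardel [Gu2] proved that finitely generated $\mathbb R^n$-free groups have cyclic hierarchies. Kharlampovich, Myasnikov and Serbin proved that finitely presented $\Lambda$-free groups are $\mathbb R^n$-free ([KMS1, Corollary 4]; see also [KMS2]). They left the passage from real to integer lengths as their main conjecture.

**Conjecture** ([KMS1]). *Every finitely presented $\Lambda$-free group is $\mathbb Z^m$-free for some $m$.*

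We prove the following results.

**Theorem 1.** *Let $\Lambda$ be any ordered abelian group. Every finitely presented $\Lambda$-free group has a subgroup of finite index that is $\mathbb Z^m$-free for some $m$.*

**Theorem 2.** *Let a finitely generated group $G$ act freely on an $\mathbb R^n$-tree, with translation length function $\ell$, and let $P\subset G$ be finite. There exist a subgroup $G'$ of finite index, a free action of $G'$ on a $\mathbb Z^m$-tree with translation length function $\ell'$, and an additive map $\Phi:\mathbb R^n\to\mathbb Q^m$ such that*
$$\ell'(g)=\Phi(\ell(g))$$
*for every $g\in G'$ that is conjugate in $G$ to a power of an element of $P$.*

**Corollary 1.** *For a finitely presented group $G$ the following are equivalent:*

1. *$G$ is virtually $\Lambda$-free for some $\Lambda$;*
2. *$G$ is virtually $\mathbb Z^m$-free for some $m$;*
3. *a subgroup of finite index in $G$ embeds in a finitely generated group acting freely and regularly on a $\mathbb Z^m$-tree, for some $m$.*

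Indeed, Theorem 1 gives $(1)\Rightarrow(2)$, the completion theorem of [KMS3] gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is clear. The groups in (3) are described by explicit HNN-extensions in [KMRS]. Thus, up to finite index, finitely presented $\Lambda$-free groups are characterized by finite data with integer lengths.

The difficulty is that freeness of an action with dense orbits is not preserved by small changes of lengths. One can prune such an action to make it simplicial, as in [Gu1], but pruning destroys the equalities of lengths imposed by the higher levels of the tree.

We proceed as follows. In a finite cover we cut the dense parts along closed transversals. We twist slightly backwards along them and write the resulting lengths exactly as a positive combination of finite graphs with at most one cycle. In a further cyclic cover these graphs have disjoint lifts. We make those lifts infinitely long and twist forwards by independent infinite amounts. The twists restore freeness, and averaging over the deck group preserves the required equalities.

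The coordinates we use are modelled on those of Dehn and Thurston, and the gluing in Section 3 is a version of Bass's. Realizing a solution of matching equations by a finite graph is an idea used by Bowen [Bo]. The covers come from Wise's theory [W2], in the spirit of omnipotence [W1].

Passing to finite index is essential to the argument. We make no claim about the conjecture for the group itself, and we give no bound on the index.

## 2. Actions, systems of isometries, subgroups of finite index

### 2.1. Free actions

Direct sums are ordered lexicographically, with the left summand dominant. Our groups are torsion-free, so an action in which no non-trivial element fixes a point has no inversions.

A *forest* is a disjoint union of $\Lambda$-trees. An action on a forest is assumed to have finitely many orbits of components, with finitely generated stabilizers.

In a free action on a tree, two non-trivial elements $g,h$ commute exactly when they have the same axis. Otherwise their axes meet in at most a segment, of length less than $\ell(g)+\ell(h)$. Maximal abelian subgroups are malnormal [Ch, §5.1].

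By [Gu2], a finitely generated $\mathbb R^n$-free group has finitely generated abelian subgroups. It has finitely many conjugacy classes of non-cyclic maximal abelian subgroups and is hyperbolic relative to them. If it is freely indecomposable and $n\ge2$, it is the fundamental group of a finite graph of finitely generated $\mathbb R^{n-1}$-free groups with cyclic edge groups.

For an $\mathbb R^k$-forest $T$, let $\bar T$ be the $\mathbb R$-forest obtained by killing infinitesimals. An *axial line* is the image in $\bar T$ of the axis of an abelian subgroup acting on that image with dense orbits. An arc is *abelian* if it lies in an axial line or is fixed by a non-trivial element. The facts above give:

**(A1)** An abelian arc determines a maximal abelian subgroup of the stabilizer of its component, and overlapping abelian arcs determine the same subgroup. The non-trivial elements fixing an arc all have the same fixed set, which is linear.

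A *transverse covering* is a family of closed subtrees, any two meeting in at most a point, such that each arc is covered by finitely many of them. An $\mathbb R$-forest with an action is *tame* if it has an invariant transverse covering by arcs, called *edges*, and axial lines, with finitely many orbits of members and of *vertices*. The vertices include the ends of edges and all points lying in two members. We may add finitely many orbits of vertices, subdividing the edges accordingly. We call $T$ tame if $\bar T$ is.

**Lemma 1.** *Let $H$ act freely on an $\mathbb R^k$-tree $T$, and let $K\subset\bar T$ be a tame invariant subtree.*

1. *If finitely many orbits of points have nearest points in $K$, then their convex hull with $K$ is tame.*
2. *A point in the closure of $K$ but not in $K$ has trivial stabilizer.*

*Proof.* (1) We attach finitely many orbits of arcs to $K$. Overlapping arcs leave $K$ in the same direction, and those leaving in a given direction form finitely many orbits under its stabilizer. If that stabilizer is trivial, their union is a finite tree. Otherwise it fixes a linear subtree and freely permutes the components of the complement. The union is then an arc with finitely many orbits of finite trees attached.

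(2) An arc of $K$ converging to the point overlaps infinitely many members of the covering. Edge lengths are bounded below, so it overlaps infinitely many axial lines. An element fixing the point fixes a terminal part of this arc, and is trivial by (A1). ∎

### 2.2. Gluing trees

Let $G$ act without inversions on a simplicial forest $S$. Suppose we are given, equivariantly, a $\Lambda$-tree for each vertex and a $\Lambda$-tree for each edge. Suppose each edge tree embeds in the two adjacent vertex trees as a *closed* subtree, that is, one admitting a nearest point projection. Gluing gives a $\Lambda$-forest containing the vertex trees [Gu2, §4].

The vertices whose trees contain a point $z$ span a subtree of $S$, the *leaf* of $z$. An element fixing $z$ preserves this leaf. Hence:

**(A2)** If the vertex groups act freely, a non-trivial element fixing $z$ is hyperbolic in $S$, and its axis lies in the leaf of $z$.

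We also need to prolong axes.

**(A3)** Given a free action on a $\Lambda$-tree and an invariant family of maximal abelian subgroups, one can enlarge the tree, keeping the action free, so that their axes become isometric to $\Lambda$. Each new point lies on exactly one of these axes.

To see this, identify each axis with a convex subset of $\Lambda$ and add the missing points. An axis is a maximal linear subtree without endpoints, and two axes share at most a segment. Distances from a new point can therefore be measured through any old point far enough along its axis. The four-point condition is inherited. An element fixing a new point preserves its axis, and so is trivial.

### 2.3. Systems of isometries

A *system* consists of a finite disjoint union $V$ of compact intervals and finitely many isometries between open subintervals, called *bands*. It defines a graph with vertex set $V$, in which every point of a band is an edge. We denote the edge set by $E$ and Lebesgue measure by $|\cdot|$. The components of the graph are the *orbits*.

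Fix a finite set of *singular* points containing the endpoints of $V$ and of all bands. An orbit is *regular* if it contains no singular point. We use two results.

**(I1)** (Imanishi; [GLP, Theorem 3.1].) Let $Z$ be the union of the finite orbits containing singular points. The components of $V\setminus Z$ form finitely many classes. Each class is either a family of intervals with finite orbits, mapped onto one another by the bands, or a *minimal component*, in which every orbit is dense. In particular, if almost all orbits are finite, their sizes are bounded.

**(I2)** ([GLP, Proposition 6.1].) If all regular orbits are infinite trees, then $|E|=|V|$.

In the situation of (I2), almost every orbit has at most two ends. Indeed, repeatedly deleting vertices of valence one preserves the equality. In the limit all valences are at least two, so almost all equal two.

**Lemma 2.** *Suppose a system is minimal and its regular orbits are trees. Let $J$ be an open interval in a band which contains, for every $n$, the middle edge of a reduced path of length $2n+1$. After deleting $J$ from the band, almost all orbits are finite.*

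*Proof.* Otherwise the smaller system has a minimal component $V_1$, with edge set $E_1$. To almost every $x\notin V_1$ assign the first edge of a shortest path from $x$ to $V_1$ in the original system. This is a measure-preserving injection into $E\setminus E_1$. By (I2) we have $|V\setminus V_1|=|E\setminus E_1|$, so it is onto up to a null set.

Thus almost every component of the graph induced on $V\setminus V_1$ is joined to $V_1$ by exactly one edge. Such a component has a distinguished vertex. Since the total measure is finite, almost all these components are finite, and by (I1) their sizes are bounded.

Hence almost every edge of $J$ cuts off a tree of bounded size. But the paths in the hypothesis persist through nearby edges, a contradiction. ∎

### 2.4. Subgroups of finite index

Here $G$ is a finitely generated $\mathbb R^n$-free group.

**Lemma 3.** *Let $\mathcal C$ be a finite family of cyclic maximal abelian subgroups of $G$. Let $P$ be a finite set of elements, none trivial or conjugate into a member of $\mathcal C$. There are a normal subgroup $G_0$ of finite index and a homomorphism $\varphi:G_0\to\mathbb Z$ such that:*

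- *$\varphi$ vanishes on the intersection of $G_0$ with each conjugate of a member of $\mathcal C$;*
- *$\varphi$ is non-zero on $G_0\cap\langle p\rangle$ for each conjugate $p$ of an element of $P$.*

*In particular, $G$ is residually finite.*

*Proof.* We use the filling theorem [O2, Theorem 1.1]. In a relatively hyperbolic group, kill normal subgroups of the peripheral subgroups that avoid a suitable finite set. Then the peripheral quotients embed, and the quotient group is hyperbolic relative to them. Cyclic maximal abelian subgroups may be added to the peripheral family [O1] and left unfilled.

In each non-cyclic maximal abelian subgroup $A$, kill the kernel of a non-zero homomorphism $A\to\mathbb Z$, chosen invariantly under conjugation. These kernels can avoid any given finite set. For a suitable such set the quotient $\bar G$ is hyperbolic, and finitely many prescribed non-trivial elements keep infinite order.

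We claim that, after enlarging the finite set, $\bar G$ has a hierarchy over cyclic or trivial groups ending in trivial groups. We use induction on $n$. Free products, abelian groups and surface groups cause no difficulty.

Otherwise take Guirardel's cyclic splitting, with vertex groups $G_v$, and pass to its tree of cylinders [GL]. This gives a finite bipartite graph of groups. Its vertex groups are the $G_v$ and the maximal abelian subgroups $A$ containing the old edge groups, and its edge groups are the $A\cap G_v$. Every non-cyclic abelian subgroup is elliptic.

Choose the kernels to miss generators of the cyclic edge groups. They then induce fillings of the same kind on the $G_v$. When these are sufficiently long, each edge group has infinite cyclic image, with the same kernel, in both adjacent quotients. So $\bar G$ is the fundamental group of the graph of quotients, and the claim follows.

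By [W2, Theorem 13.3], $\bar G$ is virtually compact special. Fix $p\in P$, and include $\mathcal C$ and the centralizer of $p$ in the peripheral family. Now fill the images of the members of $\mathcal C$ with deep subgroups of finite index. By the malnormal special quotient theorem [W2, Theorem 12.2] and the filling theorem, the result is a virtually compact special hyperbolic group. In it the members of $\mathcal C$ have finite images and $p$ has infinite order.

This quotient virtually retracts onto an infinite cyclic subgroup generated by a power of $p$ [HW]. We obtain a homomorphism $\varphi_p$ to $\mathbb Z$, defined on a normal subgroup of finite index in $G$. It has the required vanishing and is non-zero on a power of $p$.

Intersect these subgroups over $p\in P$. A generic integer combination of the $G$-conjugates of the $\varphi_p$ is the required $\varphi$. ∎

**Lemma 4.** *Let each of $a,b$ be trivial or lie in a cyclic maximal abelian subgroup. If both are non-trivial, assume that these subgroups are not conjugate. Then every set $\langle a\rangle f\langle b\rangle$ is closed in the profinite topology.*

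*Proof.* By conjugating $b$, translating and taking finite unions, we may assume $f=1$ and replace $a,b$ by powers. If $a\neq1$, Lemma 3 gives a homomorphism to $\mathbb Z$ that is non-zero on $a$ and zero on $b$, defined on a subgroup of finite index containing both.

An element of $G$ in the closure has the form $a^sb^t$ with $s,t\in\widehat{\mathbb Z}$. Applying the homomorphism shows that $s\in\widehat{\mathbb Z}\cap\mathbb Q=\mathbb Z$. The same argument applies to $t$. Residual finiteness finishes the proof. ∎

## 3. Deformations

### 3.1. The notion of a deformation

We shall remove the real levels of a tree one at a time. Fix $r\ge0$ and $k\ge1$, and put
$$\Lambda_0=\mathbb R^{k-1},\qquad \Delta_j=\mathbb Z^j\oplus\mathbb R\oplus\Lambda_0,\qquad \Delta'_j=\mathbb Z^j\oplus\mathbb Q^m\oplus\Lambda_0\qquad(0\le j\le r).$$
Strictly speaking, primed trees are defined with $\frac1D\mathbb Z^m$ in place of $\mathbb Q^m$. Each construction below introduces finitely many new elements of $\mathbb Q^m$. We then enlarge $D$ and extend scalars without comment.

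Our *data* consist of a subgroup $G_0\le G$ of finite index, a normal subgroup $G'\lhd G_0$ of prime index $q$, and a $\mathbb Q$-linear map $\Theta:\mathbb R\to\mathbb Q^m$. Put
$$\Psi(n,t,\mu)=(qn,\Theta(t),q\mu).$$
The data are *adapted* to a finite set $P$ if $\langle p\rangle\cap G_0\not\subset G'$ for every conjugate $p$ of an element of $P$.

Let $G$ act freely on a $\Delta_j$-forest $T$. A *chart* is a finite sequence of distinct points occurring in that order on a segment. We fix an invariant set of charts, with finitely many orbits, meeting every component. Their points are called *marked*.

**Definition 1.** A *deformation* of $T$ is a free action of $G'$ on a $\Delta'_j$-forest, whose components correspond equivariantly to those of $T$, together with a $G'$-map $x\mapsto x'$ defined on marked points. The map must respect components, take charts to charts, and satisfy
$$\sum_{g\in G'\backslash G_0}d\big((gx)',(gy)'\big)=\Psi(d(x,y))\tag{1}$$
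whenever $x,y$ belong to a common chart.

Recall that a sequence in a tree is aligned if all its consecutive triples are charts.

**Lemma 5.** *Suppose $u$ lies on the axis of $p$, the triple $(u,pu,p^2u)$ is one of the charts, and the data are adapted to $p$. If $n>0$ and $p^n\in G'$, then $u'$ lies on the axis of $p^n$ and*
$$\ell'(p^n)=\Psi(\ell(p^n))/q.$$

*Proof.* The sequence $(p^iu)'$ is aligned, which gives the first assertion. Let $p^d$ generate $\langle p\rangle\cap G_0$. The elements $p^{di}$, $0\le i<q$, represent $G'\backslash G_0$. Summing (1) over the $d$ consecutive pairs from $u$ to $p^du$ gives $\ell'(p^{dq})=d\,\Psi(\ell(p))$. ∎

### 3.2. Extending a deformation across links

We divide a forest into *bodies* and *links* in two situations.

**(a)** Let $j\ge1$. The quotient of $T$ by $\Delta_{j-1}$ is simplicial. Restrict to the convex hull of the marked points, which is cocompact. The bodies are its vertices. The links are its edges with trivial stabilizer and its non-degenerate fixed sets of non-trivial elements. Here *infinitesimal* means lying in $\Delta_{j-1}$ or $\Delta'_{j-1}$.

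**(b)** Let $j=0$ and let $T$ be tame, with marked points lying over vertices. The links are the axial lines. The bodies are the components of the union of edges and vertices. Here *infinitesimal* means lying in $\Lambda_0$.

In both cases the incidence graph of bodies and links is a cocompact forest [Gu2, §4]. We identify a body with its preimage in $T$. Link stabilizers are abelian, so body stabilizers are finitely generated. In case (a), the bodies form a $\Delta_{j-1}$-forest.

Say that a linear map *respects* a finite set $\Omega$ of positive reals if it is positive on $\Omega$ and injective on its rational span.

**Proposition 1.** *There are charts in the forest of bodies and a finite set $P$ of non-trivial elements of link stabilizers with the following property. For data adapted to $P$, every deformation of the bodies embeds in a deformation of $T$.*

*In case (b) we assume in addition that $\Theta$ respects a certain finite set $\Omega$, and that non-trivial elements of link stabilizers have infinitesimal axes in the deformed bodies they preserve.*

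*Proof.* If a link has non-trivial stabilizer $A_L$, identify it with the axis $L$ of $A_L$. Otherwise represent it by a segment $L$ crossing the edge and contained in all the finitely many charts that cross it.

Orient the links invariantly and choose isometric coordinates $h$ on them. Write $\beta:A_L\to\Delta_j$ for the translation homomorphism.

*The charts.* Consider an old chart and a body $B$ that contains one of its points, or at which it enters or leaves a link. Take the points of the chart in $B$. At each end where the chart continues along a link $L$, add two further points of $B\cap L$ on its segment. This gives a chart in $B$. If there are no non-zero infinitesimals, $B\cap L$ is one point and we use that point.

Call the added points *attaching points*. Make sure that each incident pair $(B,L)$ has some, and make all choices equivariantly. Put $A=A_L\cap G_B$.

If $A=1$, add the chart listing all attaching points of $(B,L)$.

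If $A\neq1$, choose a basis $a=a_1,\dots,a_l$ of $A$ consisting of positive translations, and put it in $P$. Add the charts $(u,a_iu,a_i^2u)$ for attaching points $u$. Choose finitely many $A$-orbits of pairs $u<v$ that connect all attaching points. Include among them the pairs added above and the pairs $(u,a_iu)$. For each such pair add the chart $(a^{-1}u,u,v,av)$.

In case (b), let $\Omega$ contain the positive real lengths of the passages of charts along links. Enlarge it so that its span contains all distances in $\bar T$ between bodies on a common link, and all real translation lengths of link stabilizers.

*The gluing.* Suppose the bodies have been deformed. If $A\neq1$, let $\alpha$ be the axis of $A\cap G'$ in $B'$. If $A=1$, let $\alpha$ be the segment spanned by the images of the attaching points. In either case $\alpha$ is infinitesimal. It contains those images, with the chosen pairs in their original order. By Lemma 5, $A\cap G'$ translates it by $\Psi\beta/q$.

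Let $L'$ be a copy of $\Delta'_j$. An element of $G'$ mapping one link to another translates their coordinates by some $t$. Let it translate the new coordinates by $\Psi(t)/q$.

Choose equivariant oriented isometric embeddings $h':\alpha\to L'$ for which
$$\rho(u)=h'(u')-\Psi(h(u))/q$$
is infinitesimal at attaching points. By (1) and connectedness, $\sum_{g\in G'\backslash G_0}\rho(gu)$ depends only on $(B,L)$. Subtracting one $q$-th of this constant from $h'$, we arrange that
$$\sum_{g\in G'\backslash G_0}\rho(gu)=0.\tag{2}$$

Different bodies occupy different cosets of the infinitesimals in $L'$. The passages of charts keep their directions. In case (a) this holds because $\Psi/q$ preserves the top coordinate. In case (b) it follows from the choice of $\Omega$.

The group $A_L\cap G'$ acts freely on $L'$: its elements either move these cosets or act non-trivially on some $\alpha$.

Prolong the axes $\alpha$ by (A3) and glue them to the lines $L'$. When $A=1$, glue along the segment $\alpha$. A point of $L'$ belongs to at most one unprolonged body, and a point added by (A3) belongs to only one link. All leaves are therefore bounded, and the action is free by (A2).

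The pieces of each old chart overlap in the added pairs, with the correct orientation. If there are no infinitesimals, they meet at points of gluing instead. Either way they form a chart. Equation (1) holds inside bodies by assumption and along links by (2). ∎

### 3.3. Tame forests

Write $d_0$ for the $\Lambda_0$-coordinate of a $\Delta_0$-valued distance.

**Proposition 2.** *Let $T$ be a tame $\Delta_0$-forest whose marked points lie over vertices. There are a finite set $P$ of elements of non-cyclic abelian subgroups and a finite set $\Omega$ of positive reals with the following property.*

*Suppose the data are adapted to $P$ and $\Theta$ respects $\Omega$. Let $w$ assign a positive element of $\mathbb Q^m$ to each edge $x$ of $\bar T$, invariantly under $G'$, so that*
$$\sum_{g\in G'\backslash G_0}w(gx)=\Theta(|x|).\tag{3}$$
*Then $T$ has a deformation in which points $y,z$ over vertices of the same body are at distance*
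$$\Big(\sum_{x\subset[\bar y,\bar z]}w(x),\ d_0(y,z)\Big).$$

*Proof.* The formula satisfies the four-point condition. If four points span a non-degenerate central segment in $\bar T$, the two largest sums remain equal and exceed the third. Otherwise the comparison is made in $\Lambda_0$ and is unchanged.

So the formula defines a tree for each body [Ch, §2.4]. Alignment is preserved, and (3) implies (1). An element hyperbolic in the simplicial body remains hyperbolic. Any other non-trivial element preserves the preimage of a vertex, where distances are unchanged. Thus the action is free.

A non-trivial element of a link stabilizer fixes no edge, by (A1), so its new axis is infinitesimal. Apply Proposition 1(b). ∎

## 4. Twisting process

In this section $G$ is finitely generated and $\mathbb R^n$-free. All actions on $\Delta_0$-forests are assumed to satisfy the following condition, which passes to subgroups of finite index.

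**(F)** For every maximal abelian subgroup $A\le G$, the components whose stabilizers meet $A$ non-trivially form finitely many $A$-orbits.

### 4.1. From a free action to a twist system

**Definition 2.** A *twist system* is a free action on a $\Delta_0$-forest $T$ with charts, obtained by gluing over a cocompact simplicial forest $S$. Each edge of $S$ has a left and a right end, chosen invariantly. We require the following.

**(S1)** The vertex trees $T_s$ are tame. The edge groups $G_e$ are cyclic maximal abelian subgroups of $G$, different for different edges, and hyperbolic in $\bar T$. The edge tree $\alpha_e$ is the axis of $G_e$, invariantly oriented. Its image $\bar\alpha_e$ is a union of edges of each adjacent $\bar T_s$, and its arcs have trivial stabilizers in $\bar T$. Axes in different orbits share no arc in $\bar T$.

**(S2)** For an edge $e$, take the union of the copies of the axes in its orbit, inside the disjoint trees $\bar T_s$. Let $V_e$ be its quotient by $G$. For $t\ge0$ let $\mathcal S_t(e)$ be the system on $V_e$ with edge set $\bar\alpha_e/G_e$, in which $z$ joins the point $z$ on the left to the point $z+t$ on the right. The system $\mathcal S_0(e)$ is minimal.

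**(S3)** Call $s$ *critical* for $z\in\bar T$ if two edges at $s$ have axes that contain $z$ but do not coincide near $z$. Each $z$ has at most one critical vertex.

**(S4)** Each marked point is assigned equivariantly to a vertex tree containing it. The segment of each chart is a concatenation of segments in the vertex trees along an edge path of $S$. Its marked points lie in the pieces for their assigned vertices. At a junction corresponding to $e$, the segment runs along $\bar\alpha_e$ on both sides of the junction. It does so positively if $e$ is crossed from left to right, and negatively otherwise.

**Proposition 3.** *Let $G$ act freely on a $\Delta_0$-forest $T$ with charts, and let $P\subset G\setminus\{1\}$ be finite. Some subgroup $G_1$ of finite index has a twist system $T^*$ with the same components, marked points and charts as $T$, the charts having the same lengths. No conjugate of an element of $P$ has a non-trivial power in an edge group of $T^*$.*

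In particular, a deformation of $T^*$ is a deformation of $T$.

*Proof.* **Step 1. A splitting with tame vertex groups.** Let $H$ stabilize a component. We construct a cocompact simplicial $H$-tree $\Gamma$ whose vertex groups preserve tame subtrees of $\bar T$. Each edge group will be trivial, or cyclic and hyperbolic in $\bar T$ with cyclic centralizer in $H$.

By Grushko's theorem we may assume that $H$ is freely indecomposable and fixes no point of $\bar T$. By (A1), the action is superstable and has trivial tripod stabilizers. The Main Theorem of [Gu3] therefore decomposes its minimal subtree as a finite graph of actions. The vertex actions are simplicial trees, axial lines, and trees dual to arational foliations on compact surfaces.

In each surface choose an essential, non-peripheral, two-sided simple closed curve. The incident edge groups fix points, so they are peripheral or trivial. The chosen curves therefore define a splitting $\Gamma$ of $H$. Each curve is hyperbolic in $\bar T$, and its centralizer lies in the surface group.

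By arationality, the group of each complementary subsurface preserves a simplicial subtree. Lemma 1 lets us enlarge that subtree to contain the relevant attaching points. Together with the other vertex actions, these give the required tame subtrees.

**Step 2. A resolution.** Assign a vertex of $\Gamma$ equivariantly to each marked point and each chart. For an edge $e$, let $Y_e\subset T$ be the convex hull of a non-empty finite union of $G_e$-orbits. Include every marked point $x$ for which $e$ separates the vertex of $x$ from the vertex of a chart containing $x$. Thus $Y_e$ is a finite tree, or an axis with finitely many orbits of finite trees attached.

For a vertex $v$, let $K$ be its tame subtree. Take the convex hull of the preimage of $K$, the adjacent $Y_e$, and the charts and marked points assigned to $v$. By Lemma 1 this hull is tame, unless some spanning point projects to a point $p$ in the closure of $K$ but outside $K$.

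Such a point $p$ has trivial stabilizer in $G_v$. Hence only finitely many of the given subtrees pass from $K$ to the part $U_p$ of the hull lying over or beyond $p$. Choose a point $z_p$ over $K$, common to these subtrees, after which they have no spanning or branch points before $U_p$. Remove $U_p$, and attach at $z_p$ a separate copy of the finite tree spanned by $z_p$ and $U_p$. Do this equivariantly.

We obtain a tame tree $Y_v$ mapping to $T$, to which all the given subtrees lift isometrically. Glue the $Y_v$ along the closed subtrees $Y_e$. The resulting forest $Y$ maps equivariantly to $T$, so the action is free. Marked points lift consistently, and each chart lies in some $Y_v$.

**Step 3. The system of isometries.** Let $X$ be the union of the $\bar Y_v$ and the strips $\bar Y_e\times[0,1]$. Its components are simply connected. The preimages in $X$ of points of $\bar Y$ are trees, which we again call leaves.

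Cut the $\bar Y_e$ into finitely many orbits of open arcs, each lying on either side in an open edge or in an axial line. Those lying in edges on both sides are the bands of a system on the quotient of the edges of the $\bar Y_v$. Declare vertices, marked points and endpoints of all these arcs to be singular.

*An interval in a minimal component does not map to an abelian arc of $\bar Y$.* Suppose it does, with associated subgroup $A$. Paths in the system give elements $h$ translating a subinterval along the interval by arbitrarily small non-zero amounts. By (A1) and malnormality, these elements belong to $A$. So $A$ is non-cyclic and has dense orbits on its line.

By the choice of edge groups, $A$ fixes a vertex $v_0$ of $\Gamma$, and no non-trivial element of $A$ fixes an edge. Its line is an axial line of $\bar Y_{v_0}$. A path realizing $h$ goes from some $v$ to $hv$, so it passes through $v_0$ at a point of this line. But paths in the system pass only through open edges. This proves the assertion.

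It follows that orbits in minimal components are trees, since a loop would give a non-trivial element whose square fixes an arc. It also follows that their regular orbits are entire leaves of $X$, modulo $G$.

**Step 4. Closed transversals.** Fix a minimal component. Call an edge *bad* if it has an end in the set $Z$ of (I1), or lies on a reduced path joining singular points. There are finitely many bad edges.

Take a regular orbit with at most two ends, and a ray in it whose side branches are finite. Transport a transverse orientation along the ray. Its edges have finitely many *types*, a type recording the band, the direction of passage and the transverse orientation.

The ray has infinitely many accumulation points. Otherwise the distance from its $n$-th vertex to their finite set would tend to zero. It would also be eventually constant, because the bands are isometries carrying accumulation points to accumulation points. This is impossible, as the vertices are distinct.

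We can therefore find two edges of the same type bounding an arbitrarily short interval $J$ which contains no bad edge and contains infinitely many edges of the ray.

Lift the ray to $X$. Let $\Pi$ be the finite part of its leaf between the midpoints of the two edges, including the side branches. Let $c$ take the band of the first edge to that of the second. Join the end of $\Pi$ to the beginning of $c\Pi$ across the band, along $J$.

The $\langle c\rangle$-translates form an embedded two-sided track $\Sigma$, since $\Sigma$ follows a subtree of $\Gamma$ and includes every band through each of its vertices. Its transverse orientation is preserved by $c$. Choose it so that the step from $\Pi$ to $c\Pi$ is positive.

The image of $\Pi$ in $\bar Y$ has exactly two directions. Hence the arcs $c^iJ$ concatenate to the axis of $c$, whose translation length is $|J|$. In particular, a leaf crosses $\Sigma$ at most once.

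By (F), the non-trivial intersections of component stabilizers with conjugates of finitely many given maximal abelian subgroups form finitely many conjugacy classes. Apply this to the non-cyclic maximal abelian subgroups and the centralizers of elements of $P$. If $|J|$ is small enough, $c$ belongs to none of these intersections that acts discretely. By Step 3 it belongs to none that has dense orbits. Thus the centralizer of $c$ in $G$ is cyclic and contains no conjugate of an element of $P$.

**Step 5. Cutting.** The track $\Sigma$ is compact modulo $\langle c\rangle$, and the edges and bands it meets have trivial stabilizers. The elements $g$ with $g\Sigma\cap\Sigma\ne\varnothing$ therefore form finitely many double cosets of $\langle c\rangle$.

By Lemma 4 there is a normal subgroup $G_1$ of finite index whose translates of $\Sigma$ are equal or disjoint, and which meets the centralizer of $c$ inside $\langle c\rangle$. Arrange this for the track of every minimal component.

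The exceptional set $Z$ of the system for $G_1$ lies over that for $G$. Since $J$ has no bad edge, each translate of a track lies in one minimal component for $G_1$. Each such component contains a translate. Choose one $G_1$-orbit of translates in each minimal component.

The chosen tracks are disjoint. Let $S$ be their dual forest, whose vertices are the complementary regions of $X$. The left end of an edge is the negative side of its track.

The paths through $J$ required by Lemma 2 lift to the system for $G_1$. So deleting the lifts of $J$ in the chosen tracks leaves a system with finite orbits. By (I1), the edges of the $\bar Y_v$ divide into finitely many orbits of intervals mapped onto one another by the remaining bands.

Suppose two such intervals lie in one region and have overlapping images in $\bar Y$. A leaf path between them stays in that region, because leaves cross tracks at most once. Their images therefore coincide, or both lie in an axial line. It follows that the image $U_s$ of the closure of region $s$ is tame. Its vertices are the images of singular points and endpoints of intervals.

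Let $T_s\subset Y$ be the preimage of $U_s$. Glue these trees over $S$ along the axes of the tracks, obtaining $T^*$. It maps to $Y$, so the action is free.

**Step 6. Verification.** Condition (S1) follows from Step 3 and the choice of $G_1$. Two generic points of a chosen axis lie in the same orbit of $\mathcal S_0(e)$ when they lie in the same orbit of the system of Step 5. This gives (S2).

All singular points of a leaf lie in one region, since $J$ has no bad edge and the leaf containing $\Pi$ is regular. If $s$ is critical for $z$, the leaf path between the two tracks contains a singular point in region $s$. Otherwise nearby leaves would follow that path, and the axes would coincide near $z$. This proves (S3).

It also shows that all copies of a marked point lie in one region, to which we assign it. Finally, cut each chart where it crosses the tracks. Each crossing maps to a point of $\bar Y$ with two directions, so the chart runs along the corresponding axis there, with the required orientation. This gives (S4). The concatenation is geodesic in $T^*$ because its image in $Y$ is. ∎

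### 4.2. Decomposition into walls

Fix a twist system for $G$. On each axis choose *cut points*, invariantly and with finitely many orbits, including the junctions in (S4). Moving junctions infinitesimally if necessary, assume that distinct cut points of an axis have distinct images in $\bar T$.

The intervals between consecutive cut points are *gates*. Choose them to have real length less than $\delta$.

For $0<\varepsilon<\delta$, the *left copy* of a gate $y\subset\bar\alpha_e$ is $y$ in the left vertex tree. Its *right copy* is $y+\varepsilon$ in the right vertex tree. Make the ends of these copies vertices; any further invariant subdivision with finitely many orbits is allowed. A *cell* is an edge of $\bar T_s$ lying on the axis of an edge of $S$ at $s$.

**Definition 3.** A *wall* is a subtree $W\subset S$ with a cell $x_s\subset\bar T_s$ for each vertex, such that:

- the edges of $W$ at $s$ are exactly those whose axes contain $x_s$;
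- the cells at the ends of each edge lie in the two copies of one gate.

**Proposition 4.** *For sufficiently small $\varepsilon$ there is an invariant family of walls, with finitely many orbits and invariant weights $\lambda(W)>0$, such that*
$$|x|=\sum_{W\ni x}\lambda(W)\tag{4}$$
*for every cell $x$. The stabilizer of each wall is trivial or infinite cyclic, and acts on it freely and cocompactly.*

*Proof.* By (S1) we can treat each orbit of edges separately. Put $V=V_e$ and $E=\bar\alpha_e/G_e$. The regular orbits of $\mathcal S_0(e)$ are infinite trees, by (S1) and (S2). Hence $|V|=|E|$.

*For every open interval $U\subset V$ and all sufficiently small $t$, almost every orbit of $\mathcal S_t(e)$ meets $U$.*

To prove this, fix $z$ on an axis, viewed in either adjacent vertex tree. By compactness of $E$, it suffices to prove the assertion for points in a neighbourhood of $z$ on that axis.

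Each one-sided germ at $z$ has an infinite orbit under $\mathcal S_0(e)$, since otherwise nearby orbits would be finite. That orbit contains an infinite path avoiding singular points. By (I1), some path in the leaf of $z$ therefore carries the germ into $U$.

View this path as a sequence of axes through $z$. If consecutive axes always coincide near $z$, it carries a whole neighbourhood into $U$ for all small $t$.

Otherwise we may suppose that the paths for both germs have a turn where this fails. By (S3) they have exactly one such turn, at the same vertex $s$, and they agree up to $s$. For small $t$, their common part carries a small neighbourhood of $z$ into a small neighbourhood on one axis of $\bar T_s$. The two halves of the latter lie on the respective next axes. The remaining parts of the paths carry these halves into $U$. This proves the assertion.

Choose $\varepsilon$ so that the assertion applies to an interval in the left copy of every gate. Work modulo $G$. For a non-empty set $\mathcal Y$ of gates, let $N(\mathcal Y)$ be the union of the cells in their copies.

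In $\mathcal S_\varepsilon(e)$, assign to each point outside $N(\mathcal Y)$ the first edge of a shortest path to $N(\mathcal Y)$. Up to null sets, this injects $V\setminus N(\mathcal Y)$ into $E\setminus\mathcal Y$ and preserves measure. Since $|V|=|E|$,
$$|\mathcal Y|\le|N(\mathcal Y)|.\tag{5}$$

A *slot* is an orbit of pairs consisting of a cell and an incident edge of $S$ whose axis contains it. Each slot belongs to a cell, a gate and a side. By (5) and the weighted form of Hall's marriage theorem, there are numbers $o(\sigma)\ge0$, indexed by slots, for which $u(x)=|x|$ satisfies
$$\sum_{\sigma\text{ of }x}o(\sigma)\le u(x),\qquad 
\sum_{\sigma\text{ of }y}o(\sigma)=\sum_{\sigma\text{ left of }y}u(x_\sigma)=\sum_{\sigma\text{ right of }y}u(x_\sigma)$$
for every cell $x$ and gate $y$. These conditions define a rational polyhedral cone. Our solution is therefore a positive combination of integral solutions.

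Given an integral solution, take $u(x)$ vertices of type $x$, each with one half-edge for every slot of $x$. Declare $o(\sigma)$ half-edges of type $\sigma$ outgoing, at most one at each vertex. For each gate, pair its left and right half-edges so that each pair has exactly one outgoing member. The equations allow this.

Every component of the resulting finite graph has at most as many edges as vertices. It therefore has at most one cycle.

Cells and gates have trivial stabilizers. So the universal cover of each component develops into $S$, locally injectively, as a wall. Its stabilizer acts freely and contains the deck group with finite index. Being torsion-free, it is trivial or infinite cyclic. Weighting the translates by the coefficient of the integral solution, multiplied by this index, gives (4). ∎

**Lemma 6.** *Let $\mathcal A$ be a finite family of maximal abelian subgroups. If $\delta$ is sufficiently small, no non-trivial element of a wall stabilizer is conjugate into a member of $\mathcal A$.*

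*Proof.* An element $g$ hyperbolic in $S$ is hyperbolic in $\bar T$. Otherwise its $S$-axis lies in the leaf of a fixed point. By periodicity and (S3), that axis has no critical vertex. Then $g^2$ fixes an arc of some $\bar\alpha_e$, contrary to (S1).

An abelian subgroup containing such a $g$ and preserving its component is cyclic, because distinct edge groups intersect trivially. By (F), the ratio $\ell_{\bar T}(g)/\ell_S(g)$ therefore takes finitely many positive values on the $S$-hyperbolic elements conjugate into $\mathcal A$.

A non-trivial element of a wall stabilizer is hyperbolic in $S$. Points of adjacent cells of a wall are at distance at most $\delta+\varepsilon$, so its ratio is at most $2\delta$. ∎

### 4.3. Twisting

**Proposition 5.** *Let $T$ be a twist system for $G$. Let $P\subset G\setminus\{1\}$ be finite and non-empty, with no element conjugate into an edge group. Then $T$ has a deformation for some data adapted to $P$.*

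*Proof.* **Step 1. Choice of lengths.** Choose $\delta$ by Lemma 6 for the edge groups, the non-cyclic maximal abelian subgroups, and the centralizers of elements of $P$. Choose the gates, and then a small $\varepsilon$.

Cut the charts into pieces as in (S4). At each junction $z$, shorten the piece on the right so that it ends at $z+\varepsilon$. The omitted segment lies on the axis. Next to each new endpoint, mark one further point of its piece on that axis. This gives charts in the forest of vertex trees.

Make all marked points lie over vertices, and take the walls of Proposition 4. Let $P'$ and $\Omega$ be given by Proposition 2 for the forest of vertex trees. Add to $\Omega$ all edge lengths, all wall weights, and $\varepsilon$.

Choose a $\mathbb Q$-linear map $\theta:\mathbb R\to\mathbb Q^b$ that is injective on the span of $\Omega$ and has positive first coordinate on $\Omega$. For the first coordinate, take a sufficiently close rational approximation to the inclusion of that span in $\mathbb R$.

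**Step 2. Choice of the cover.** An orientation of one cell of a wall propagates along the wall, by requiring adjacent cells to point the same way along their common axis. Call this a *coorientation*. Let $C_W$ be the subgroup of the stabilizer of $W$ preserving it. The finite graph $W/C_W$ has at most one cycle.

There is a normal subgroup $G_0$ of finite index such that

$$\text{edges of a wall }W\text{ in the same }G_0\text{-orbit lie in the same }C_W\text{-orbit.}\tag{6}$$

Indeed, if $e$ and $fe$ are edges of $W$ in different $C_W$-orbits, then $1\notin C_WfG_e$. Lemma 4 lets us avoid the finitely many resulting double cosets. Condition (6) also implies that $G_0\cap\operatorname{Stab}(W)\subset C_W$.

Shrink $G_0$ and apply Lemma 3. We obtain $\varphi:G_0\to\mathbb Z$ vanishing on the intersections of $G_0$ with all edge groups and wall stabilizers. It is non-zero on $G_0\cap\langle p\rangle$ for every conjugate $p$ of an element of $P\cup P'$.

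For a large prime $q$, put $G'=\ker(\varphi\bmod q)$. This makes the data adapted to $P\cup P'$.

Each $G_0$-orbit of walls or edges of $S$ splits into $q$ orbits under $G'$, freely permuted by $G_0/G'$. The number of $G'$-orbits of edges met by one wall is bounded independently of $q$. For large $q$ we can therefore choose successively one $G'$-orbit in each $G_0$-orbit of walls, so that different chosen orbits have no edge in common.

Call an edge *crossed* if it lies in a chosen wall. For large $q$, every $G_0$-orbit of edges contains an uncrossed edge.

Coorient the chosen walls invariantly under $G'$. By (6), all chosen walls through a crossed edge $e$ are $G_e$-translates of one another, compatibly with their coorientations. Thus $e$ determines an edge of the finite graph $W/C_W$ belonging to that chosen orbit. Also, each cell belongs to at most one chosen wall.

**Step 3. The new vertex trees.** Let $N$ be the total number of edges in these finite graphs. Put
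$$\mathbb Q^m=\mathbb Q^b\oplus\mathbb Q^N\oplus\mathbb Q^b,\qquad \Theta(t)=(\theta(t),0,q\theta(t)).$$
For an edge $x$ of a vertex tree, define
$$w(x)=\begin{cases}
(\theta(\lambda(W)),\,0,\,\theta(|x|))&\text{if }x\text{ is a cell of a chosen wall }W,\\
(0,\,0,\,\theta(|x|))&\text{if }x\text{ is any other cell},\\
\Theta(|x|)/q&\text{if }x\text{ is not a cell}.
\end{cases}$$
Equation (4) gives (3). Proposition 2 provides deformed trees $T'_s$. Prolong the axes of the edge groups by (A3).

The two copies of a gate have the same new length. In the first summand this follows from the definition of a wall. In the remaining summands it follows from equality of their old lengths. Matching the two copies of each cut point therefore gives an equivariant isometry between the prolonged axes.

We modify this isometry by a *twist* $\tau_e>0$. The right copy of a cut point is glued to the point $\tau_e$ beyond its left copy.

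For a crossed edge, let $\tau_e$ be the basis vector of the middle summand $\mathbb Q^N$ corresponding to its image in $W/C_W$. Give the uncrossed edges in each $G_0$-orbit a common twist, chosen so that
$$\sum_{g\in G'\backslash G_0}\tau_{ge}=\Theta(\varepsilon).\tag{7}$$
These twists have positive first coordinate. Let $T'$ be the glued forest.

Since all twists are positive, (S4) shows that the pieces of each chart, joined by the twist segments, form a geodesic. Equation (1) holds for the pieces. By (7), it also holds for the omitted segments of length $\varepsilon$. It remains to prove freeness.

**Step 4. Freeness.** Call a length *small* if it lies in the convex subgroup
$$0\oplus0\oplus\mathbb Q^b\oplus\Lambda_0.$$
Suppose $g\in G'\setminus\{1\}$ fixes $z\in T'$. By (A2), the leaf of $z$ contains a $g$-invariant line of $S$.

At each vertex of this line, $z$ lies on two distinct axes. It therefore lies in the part of each axis spanned by its cells. For an uncrossed edge these parts have small diameter, whereas the twist is not small. Its two parts are then disjoint. Hence every edge of the line is crossed.

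Work modulo small lengths. The axis of a crossed edge is tiled, on either side, by cells of chosen walls. These tiles all have length $(\theta(\lambda(W)),0)$ and are cooriented alike. Before twisting, the two tilings agree.

Call a vertex of the line *deep* if $z$ lies in the interior of such a tile there. At a deep vertex, both edges of the line belong to the wall of that tile. At any other vertex, $z$ is a boundary point of the tilings of both axes.

If some vertex is not deep, choose a subpath between two consecutive vertices that are not deep. Otherwise choose a subpath from a vertex $s$ to $gs$. In either case we get a non-empty reduced walk in one graph $W/C_W$.

Measure the position of $z$ along the coorientation, modulo the tile length. Its total change along this subpath is zero: in the first case both positions are zero, and in the second they correspond under $g$.

Crossing $e$ changes the position by $\pm\tau_e$. The sign depends only on the oriented edge of $W/C_W$ and reverses when that edge is reversed. The twists lie in the middle summand, while the tile length has non-zero first coordinate. Their signed sum must therefore be zero.

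The twists are independent, so the walk traverses every edge equally often in each direction. This is impossible for a non-empty reduced walk in a graph with at most one cycle. Thus the action is free. ∎

## 5. Proof of Theorems 1 and 2

*Proof of Theorem 2.* We may assume that $P$ is non-empty and $1\notin P$. Suppose that $G$ acts freely on a $(\mathbb Z^r\oplus\mathbb R^k)$-tree with $k\ge1$. We replace this action by an action of a subgroup of finite index on a $(\mathbb Z^{r'}\oplus\mathbb R^{k-1})$-tree.

Start with the orbits of charts $(u,pu,p^2u)$, where $p\in P$ and $u$ lies on its axis. Apply Proposition 1(a) successively for $j=r,\dots,1$. We obtain a $\Delta_0$-forest with charts and a finite set $P^*\supset P$. Every deformation of this forest, for data adapted to $P^*$, extends to a deformation of the original tree.

This forest satisfies (F). The condition is trivial for the original tree, and it persists at each descent. Indeed, let $A$ be maximal abelian in the stabilizer of a component. Its non-trivial elliptic elements, if any, fix either one body or exactly the bodies on a link with stabilizer $A$. These bodies form finitely many $A$-orbits.

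Apply Proposition 3 to obtain a twist system for a subgroup $G_1$. The intersections of $G_1$ with the cyclic subgroups generated by conjugates of elements of $P^*$ form finitely many $G_1$-conjugacy classes. Apply Proposition 5 to generators of representatives. The resulting data are adapted to $P^*$.

We obtain a free action of a subgroup $G'$ of finite index on a tree over
$$\mathbb Z^r\oplus\tfrac1D\mathbb Z^m\oplus\mathbb R^{k-1}\ \cong\ \mathbb Z^{r+m}\oplus\mathbb R^{k-1}.$$
By Lemma 5, the additive map $\Psi/q$ gives the new translation length of every element of $G'$ conjugate in $G$ to a power of an element of $P$.

These elements are, up to conjugacy in $G'$, powers of finitely many elements. Use those as the next set $P$ and repeat. Starting with $r=0$ and $k=n$, after $n$ steps no real level remains. The composite of the additive maps, extended $\mathbb Q$-linearly at each step, is $\Phi$. ∎

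*Proof of Theorem 1.* A finitely presented $\Lambda$-free group is $\mathbb R^n$-free for some $n$, by [KMS1, Corollary 4]. Apply Theorem 2. ∎
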